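# Permanent chimera states in population dynamics: an exact frequency staircase for nonlocal, fragmented and hierarchical connectivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that networks of Lattice Limit Cycle oscillators have chimera states that last forever. The result holds for the full reaction equations in the spiking regime, for all rates $p_2<p_3<2p_2$. The incoherent nodes may form any sufficiently sparse set, with arbitrary spatial disorder, and each such pattern occurs for an open set of initial conditions. Their mean phase velocity is exactly $1+1/m$ times that of the coherent nodes, where the integer $m$ is an explicit function of the coupling strength. Rings with nonlocal or fragmented coupling carry chimeras of every multiplicity, and their number grows exponentially with the ring size. For hierarchical connectivity we obtain both pinned and traveling multichimeras, the latter carried by a sparse subpopulation and moving at a speed given in closed form.

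## I. Introduction

A network of identical oscillators can split into a synchronized and a desynchronized part [1,2]. Such chimera states are usually identified in simulations, and a simulation cannot decide whether they last. In the classical ring of phase oscillators they appear to be long transients [3].

Hizanidis et al. [4] brought these states to population dynamics through the Lattice Limit Cycle (LLC) model [5]. In its spiking regime they observed multichimeras with fast incoherent domains. With the hierarchical connectivities of Ref. [6] they also observed traveling ones. Later work treated other ecological networks [7], other oscillators on hierarchical networks [8,9], and the stability of synchrony on such networks [10]. Motion of chimeras has been studied for symmetric [11] and asymmetric [12,13] kernels of phase oscillators.

Rigorous results concern other systems. They include weak chimeras of modular phase networks [14,15], long-lived chimeras of coupled stars [16], and solitary states of phase oscillators with inertia [17]. We know of no proof of a chimera state, even an unstable one, in the LLC model.

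Here we give such a proof, for a range of rates that includes the values $p_2=0.5$, $p_3=0.8$ of Ref. [4], and for all three connectivities studied there. It shows that the states are permanent, determines their frequencies and spike times, and allows their shape to be prescribed. We use the known idea that a node driven by the synchronized majority can have a second attractor [18]. The closest implementation is the numerical study of FitzHugh–Nagumo units in Ref. [19]. For the LLC model we compute this attractor analytically and control its feedback on the network.

Our results are asymptotic. The rate $p_1$ and the network must be large, and the incoherent fraction is small. They do not cover the particular runs of Ref. [4] at $p_1=300$.

Section II analyzes one spiking node. Section III states and proves the main theorem. Section IV treats hierarchical connectivity and traveling states, and Sec. V concludes. Connectivities with gaps are treated in the Appendix.

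## II. The Lattice Limit Cycle Model in the Spiking Regime

The model consists of the reactions $2X+2Y\to3Y+S$, $X+S\to2X$ and $Y+S\to2S$, with rates $p_1,p_2,p_3$. We measure time in units of $1/p_2$ and set
$$p=p_1/p_2,\qquad r=p_3/p_2\in(1,2),\qquad \kappa=\sigma/p_2,$$
where $\sigma$ is the coupling strength. With $s=1-x-y$, a node receiving a continuous input $(\bar x,\bar y)(t)$ obeys
$$\dot x=xs-2px^2y^2+\kappa(\bar x-x),\qquad \dot y=px^2y^2-rys+\kappa(\bar y-y).\tag{1}$$
States and inputs lie in the region $x,y>0$, $s\ge0$, which is forward invariant. We write $X=(x,y)$, denote the uncoupled vector field by $F$, and use the maximum norm. A node *spikes* when $y$ first reaches $1/4$ after having been below $1/8$.

The relevant scales are
$$\varepsilon=p^{-1/2},\qquad L=\ln p,\qquad H=3L,\qquad \Lambda=p^{(r-1)/2},\qquad G=\kappa p .$$
Either $G=0$, or $G=g/\Lambda$ with $g$ in a fixed compact subset of $(0,\infty)$. All statements assume that $p$ is large. Error terms are uniform in $g$ and in the allowed inputs and initial states. Since $1<r<2$,
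$$L=o(\Lambda),\qquad L\Lambda\varepsilon\to0.\tag{2}$$

We need the functions and positive constants
$$y_0(t)=\frac1{1+e^{rt}},\qquad w_0(t)=2\int_0^t y_0^{2-1/r}dt',\qquad a=\int_0^\infty y_0\,dt=\frac{\ln2}{r},$$
$$I_1=w_0(\infty),\qquad I_2=\int_0^\infty y_0^{1/r}w_0^2\,dt,\qquad T_0=I_1^r,\qquad \alpha=rI_1^{r-1}I_2 .$$

The analysis rests on the variable $\tau=1/(px^ry)$. The terms containing $s$ cancel in its equation, which reads exactly
$$\dot\tau=-x^{2-r}+2rx^{1-r}y-G\tau^2x^r\bar y-\kappa r\tau\frac{\bar x}{x}+\kappa(r+1)\tau.\tag{3}$$
We call a node *resting* if $1-x\le\varepsilon$ and $1\le\tau\le2T_0\Lambda^2$. A resting node *ignites* when $\tau=1$. The first lemma shows that $\tau$ is a countdown to ignition.

**Lemma 1.** *For any input, a resting node keeps resting until it ignites. Meanwhile $y\le2/(p\tau)$ and*
$$\dot\tau=-1+O(\varepsilon)-(1+O(\varepsilon))\,G\tau^2\bar y.\tag{4}$$

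*Proof.* The bound on $y$ follows from the definition of $\tau$. Since $\kappa\tau=O(\Lambda/p)=O(\varepsilon)$, Eq. (3) gives Eq. (4), so $\tau$ decreases. On the boundary $1-x=\varepsilon$ we have $\dot x\ge x(\varepsilon-2/p)-8/p-\kappa>0$. ∎

**Lemma 2.** *Let a node ignite at $t=0$. Suppose that $G=0$, or that $\bar x\ge1-2\varepsilon$ and $\bar y\le3/p$ on $[0,H]$. Then the node spikes exactly once in $[0,H]$, and $\int_0^Hy\,dt=a+o(1)$. It rests on $[H-2,H]$, and*
$$\tau(H)=T_0\Lambda^2-\alpha G\Lambda^2+o(\Lambda).\tag{5}$$

*Proof. Step 1: the fast reaction.* Put $z=x+2y$, so that $s=1-z+y$ and $|\dot z|\le4s+2\kappa$. Suppose provisionally that $|z-1|\le\varepsilon^{1/2}$.

Initially $y\ge1/p$. While $x\ge1/4$ and $y\ge1/p$,
$$\dot y\ge py^2/16-2y(\varepsilon^{1/2}+y)-\kappa y\ge py^2/32 .$$
Hence $y$ increases, $x$ reaches $1/4$ within time $32$, and $\int y\,dt\le32L/p$ over this interval. While $\varepsilon\le x\le1/4$, we have $y\ge1/3$ and $\dot x\le-px^2/9$. Thus $x$ reaches $\varepsilon$ after a further time of at most $9\varepsilon$.

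Altogether $\int y\,dt=O(\varepsilon)$. As $z(0)=1+O(\varepsilon)$, Gronwall's inequality gives $z=1+O(\varepsilon)$, which justifies the supposition. By time $33$ the node has spiked and reached $x=\varepsilon$, $y=\frac12+O(\varepsilon)$.

*Step 2: decay of $y$.* Restart the clock at this moment and consider $0\le t\le L/2$. Put $w=1/(pxy^{1/r})$, so that $\tau=\Lambda^2w^r$ and $\varepsilon\le w(0)\le3\varepsilon$. Equation (1) gives
$$\frac d{dt}\ln\frac y{1-y}=-r+e_1,\qquad \dot w=2y^{2-1/r}-G\bar x\,y^{1/r}w^2+e_2w,\tag{6}$$
where
$$e_1=\frac{rx+px^2y+\kappa(\bar y/y-1)}{1-y},\qquad e_2=\frac{\kappa(r+1)-px^2y-\kappa\bar y/y}{r}.$$

Suppose provisionally that $\int_0^t(|e_1|+|e_2|)\le1/10$. Then $y\le0.6$, $y\asymp e^{-rt}$ and $w=O(1)$. It follows that $\int_0^t(Gy^{1/r}w+|e_2|)\le1$, so Eq. (6) gives $w\ge c\,(\varepsilon+\min(t,1))$ with a constant $c>0$. Therefore
$$x=O\!\left(\frac{e^t}{p(\varepsilon+\min(t,1))}\right),\qquad px^2y=O\!\left(\frac{e^{(2-r)t}}{p(\varepsilon+\min(t,1))^2}\right).$$
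Both have integral $O(\varepsilon)$ over $[0,L/2]$, and $\kappa\bar y/y=O(\kappa)$. Hence $\int(|e_1|+|e_2|)=O(\varepsilon)$, which justifies the supposition.

We conclude that $y=y_0(1+O(\varepsilon))$ and $w=w_0+O(\varepsilon+G)$. Insert these into Eq. (6). The tails of the integrals defining $I_1$ and $I_2$ beyond $L/2$ are $O(\varepsilon)$, so
$$w(L/2)=I_1-GI_2+O(\varepsilon+G^2).$$
By Eq. (2), $\tau(L/2)$ equals the right side of Eq. (5). Moreover $x(L/2)\asymp\varepsilon$, and this step contributes $a+o(1)$ to $\int y\,dt$.

*Step 3: regrowth of $x$.* Suppose provisionally that $x$ stays above half its value at the end of Step 2 and that $\frac12\le\tau/(T_0\Lambda^2)\le2$. Then
$$y=O(p^{-r/2}),\qquad pxy^2=O(p^{1/2-r}),$$
and both are $o(\varepsilon)$. Hence $\dot x\ge x(1-\varepsilon/2-x)$. Comparison with the logistic equation preserves the lower bound on $x$, and gives $x\ge1-\varepsilon$ once a further time $2L$ has elapsed.

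In Eq. (3) we have $x^{1-r}y=O(\varepsilon)$, $\kappa\tau/x=O(\Lambda\varepsilon)$ and $G\tau^2\bar y=O(\Lambda^3\varepsilon^2)$. By Eq. (2), $\tau$ changes by $o(\Lambda)$ within time $3L$, which justifies the remaining supposition. This step adds no spike and contributes $o(1)$ to $\int y\,dt$. Finally, $33+L/2+2L\le H-2$. ∎

**Lemma 3.** *The uncoupled node has a periodic orbit $\Gamma$ of period $T=T_0\Lambda^2+o(\Lambda)$. Choose its phase so that it ignites at $t=-H$. It rests on $[-2,T-H]$, and along it*
$$\int_0^{T-H}y\,dt=O(L/p),\qquad \int_{T-H}^{T+t}y\,dt'=a+o(1)\quad(|t|\le1).\tag{7}$$
*Let $\Phi(t,t')$ be the propagator of $\dot\zeta=DF(\Gamma(t))\zeta$. There is $P=p^{K_0}$, with $K_0$ depending only on $r$, such that $\|\Phi(t,t')\|\le P$ for $t\ge t'$. For each vector $\zeta$ there is a number $\vartheta$ with*
$$|\vartheta|\le P|\zeta|,\qquad |\Phi(iT,0)\zeta-\vartheta\dot\Gamma(0)|\le Pe^{-i}|\zeta|\quad(i=0,1,\dots).\tag{8}$$

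*Proof.* The ignition states form a closed arc, which the flow crosses transversally. By Lemmas 1 and 2 its return map is a continuous self-map, so it has a fixed point. The period follows from Eqs. (4) and (5), since $\varepsilon\Lambda^2=o(\Lambda)$. During rest, $\dot\tau\le-1/2$ and $y\le2/(p\tau)$. Together with Lemma 2 this gives Eq. (7).

During rest $px^2y\le1/\tau$, whose integral is $O(L)$. On $[-H,0]$, the identity $(\ln y)^{\cdot}=px^2y-rs$ and $y(0)<y(-H)$ give $\int px^2y\le rH$. Periodicity of $\ln x$ and $\ln y$ now yields
$$2r\oint pxy^2=r\oint s=\oint px^2y=O(L).$$
The Jacobian is
$$DF=\begin{pmatrix}s-x-4pxy^2&-x-4px^2y\\ 2pxy^2+ry&2px^2y-rs+ry\end{pmatrix}.$$
Its logarithmic maximum norm is at most $s+4px^2y+2pxy^2+2ry$. Hence $\|\Phi(t,t')\|\le p^{O(1)}$ whenever $0\le t-t'\le T$.

Also $\oint\operatorname{tr}DF=-\oint x+O(L)\le-T/2$. The Floquet multipliers are therefore $1$ and $\mu\in(0,e^{-T/2}]$. We have
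$$\Phi(iT,0)=\Pi+\mu^i(I-\Pi),\qquad \Pi=\frac{\Phi(T,0)-\mu I}{1-\mu},$$
where $\Pi$ projects onto $\dot\Gamma(0)$ and has norm at most $p^{O(1)}$. At $\Gamma(0)$ we have $|\dot\tau|\ge1/2$ and $|\nabla\tau|=O(p^3)$, so $1/|\dot\Gamma(0)|=O(p^3)$. All claims follow. ∎

## III. Multichimera States in the Lattice Limit Cycle Model

We now couple $N$ nodes through a nonnegative matrix $C$ with unit row sums:
$$\dot X_k=F(X_k)+\kappa\sum_lC_{kl}(X_l-X_k).\tag{9}$$
The nonlocal ring of Ref. [4] has $C_{kl}=1/(2R)$ for $0<|k-l|\le R$, with indices modulo $N$. The topology will enter through the *mixing time* $\ell$. This is the least positive integer for which any two rows of $C^\ell$ are at $\ell^1$-distance at most $1$.

Take $\sigma=p_2\,g\,p^{-(r+1)/2}$, that is, $G=g/\Lambda$. Define
$$D=\frac1{aG},\qquad \beta=a\alpha g^2,\qquad \beta_m=4\sin^2\frac{\pi}{4m+2}\quad(m\ge1),\qquad\beta_0=\infty,$$
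and the map
$$f(u)=\begin{cases}1,&0<u<\beta,\\[2pt] \dfrac{u-\beta}{1+u-\beta},&u>\beta.\end{cases}\tag{10}$$
Put $u_0=1$ and $u_{j+1}=f(u_j)$.

**Theorem.** *Let $1<r<2$, $m\ge1$ and $\nu>0$. Let $g$ range over a compact interval on which $\beta_m<\beta<\beta_{m-1}$. There are $K=K(r)$ and $p_*$ such that the following holds for all $p\ge p_*$, all $N$ and all $C$ with $\ell<\infty$.*

*Choose any set $B$ of nodes with*
$$\max_k\sum_{l\in B}C_{kl}\le p^{-K}\ell^{-2},\tag{11}$$
*and any labels $\lambda_k\in\mathbb Z_m$ for $k\in B$. There is a nonempty open set of initial conditions whose solutions have times $0=t_0<t_1<\dots$, with $|t_{i+1}-t_i-T|\le p^{-2}$, such that in every beat $[t_i,t_{i+1}]$:*

*(a) Each node $k\notin B$ satisfies $|X_k(t)-\Gamma(t-t_i)|\le p^{-2}$. It spikes exactly once, within time $H+2$ of $t_{i+1}$.*

*(b) Each node $k\in B$ has the stage $j=(\lambda_k+i)\bmod m$ and spikes at $t_i+Du_j$. If $j=m-1$, it spikes again at $t_{i+1}-D(\beta-u_{m-1})$. These times are accurate to $\nu D$, and there are no other spikes.*

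The values $u_0,\dots,u_{m-1}$ are distinct (Lemma 5 below), and $D\gg H$. For small $\nu$, nodes of $B$ with different labels therefore never spike together, and none spikes with the coherent group. Since the labels are arbitrary, this is incoherence in the sense of spatial chaos [20].

Let $M_k(t)$ count the spikes of node $k$ up to time $t$, and let $\omega_k=2\pi M_k(t)/t$ be its mean phase velocity. Then
$$\lim_{t\to\infty}\frac{\omega_k}{\omega_l}=1+\frac1m\qquad(k\in B,\ l\notin B).\tag{12}$$
The states thus also show the partial frequency synchronization that defines weak chimeras [14]. In the original parameters, the ratio (12) occurs for
$$2\sin\frac{\pi}{4m+2}<\sqrt{I_1^{r-1}I_2\ln2}\;\frac\sigma{p_2}\Big(\frac{p_1}{p_2}\Big)^{(r+1)/2}<2\sin\frac\pi{4m-2},\tag{13}$$
with no upper bound for $m=1$. Apart from their endpoints, these windows cover every fixed $g>0$.

The proof occupies the next two subsections.

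### A. Impact of coupling strength $\sigma$

Two effects compete. A node that spikes while its neighbors rest imports $X$ from them, and by Eq. (5) its next spike comes earlier. The neighbors' later pulse of $Y$ then shortens its countdown. Both effects shift spikes by times of order $\Lambda$, and together they produce the map (10).

**Lemma 4.** *Let the input stay within $p^{-2}$ of $\Gamma(t)$ on $[0,T+1]$. Let the node rest at $t=0$ with $\tau=Du$, where $u$ lies in a fixed compact subset of $(0,\infty)\setminus\{\beta\}$. Its only spikes in $[0,T+1]$ occur at $Du+o(\Lambda)$ and, if $u<\beta$, at $T-D(\beta-u)+o(\Lambda)$. On $[T-1,T+1]$ it rests with $\tau/D=f(u)+o(1)$.*

*Proof.* On $[0,T-H]$ the input satisfies the hypotheses of Lemma 2, and $\int\bar y\,dt=O(L/p)$ by Eq. (7). On any resting interval there, Eq. (4) shows that $\tau+t$ changes by
$$O(\varepsilon\Lambda^2+G\Lambda^4L/p)=o(\Lambda).$$
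The node therefore ignites at $Du+o(\Lambda)$. Since $\alpha G\Lambda^2=D\beta$, Lemma 2 shows that after its recovery
$$\tau(t)=T-t+D(u-\beta)+o(\Lambda),$$
until the next ignition or until time $T-H$.

If $u>\beta$, this gives $D/\tau(T-H)=1/(u-\beta)+o(1)$. If $u<\beta$, the node ignites again at $T-D(\beta-u)+o(\Lambda)$, which precedes $T-2H$. Lemma 2 applies once more and gives $\tau(T-H)\sim T$, so $D/\tau(T-H)=o(1)$.

On $[T-H,T+1]$ put $\eta=1/\tau$. Equation (4) becomes
$$\dot\eta=(1+O(\varepsilon))(\eta^2+G\bar y).$$
As long as $\eta=O(1/\Lambda)$, the term $\eta^2$ contributes $O(L/\Lambda^2)=o(G)$. By Eq. (7), the other term contributes $aG+o(G)$ up to any time in $[T-1,T+1]$. Thus $\eta$ remains $O(1/\Lambda)$, no ignition occurs, and $D\eta$ increases by $1+o(1)$. In both cases this is Eq. (10). ∎

**Lemma 5.** *If $\beta_m<\beta<\beta_{m-1}$, then $1=u_0>\dots>u_{m-1}>0$ is a cycle of $f$. Only $u_{m-1}$ lies below $\beta$, no $u_j$ equals $\beta$, and $u_j\le1/(j+1)$.*

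*Proof.* The case $m=1$ means $\beta>1$ and is immediate. Otherwise write $\beta=2-2\cos\theta$ with $\pi/(2m+1)<\theta<\pi/(2m-1)$. Induction on $j\le m-1$, using the sine recurrence, gives
$$u_j=1-\frac{\sin j\theta}{\sin(j+1)\theta},\qquad u_j-\beta=\frac{\sin(j+2)\theta}{\sin(j+1)\theta}-1 .$$
The denominators are positive, so $u_j-\beta$ has the sign of $\cos(j+\frac32)\theta$. This is positive for $j\le m-2$ and negative for $j=m-1$. Hence $u_m=1$. The remaining claims follow from $0<f(u)<u/(1+u)$ for $u>\beta$. ∎

We may decrease $\nu$ so that it is smaller than the distance of every $u_j$ from $0$ and from $\beta$. For $0\le j<m$, let $\mathcal R_j$ be the set of resting states with
$$|\tau/D-u_j|\le\frac{(j+1)\nu}{2m}.$$
The map $f$ is $1$-Lipschitz on its upper branch and constant on its lower branch. Lemma 4 therefore gives, for every input that it allows,
$$X(0)\in\mathcal R_j\quad\Longrightarrow\quad X(t)\in\mathcal R_{(j+1)\bmod m}\ \text{ for }|t-T|\le1.\tag{14}$$
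The constant branch erases the error accumulated during the preceding beats.

### B. Persistence in the network

It remains to show that the coherent nodes supply such an input forever. Enlarge $K_0$ so that $P$ also bounds $p^2$, $T$, $1/\kappa$, $|\ddot\Gamma|$, $\|DF\|+2\kappa$ and the constant in the Taylor remainder of $F$. All of these are polynomially bounded in $p$. Put
$$\rho=P^{-8}/\ell,\qquad K=16K_0,\qquad i_*=\lceil P^2\rceil\ell,\qquad t_*=i_*T.$$
The right side of Eq. (11) is then $\rho^2$, and $t_*+1\le3P^3\ell$.

Call a network state *prepared* if $|X_k-\Gamma(0)|<\rho$ for $k\notin B$ and $X_k\in\mathcal R_{\lambda_k}$ for $k\in B$. The prepared states have nonempty interior. We show that a prepared state is prepared again after $i_*$ beats, with all labels advanced by $i_*$.

*Linearization.* For $k\notin B$ put $\xi_k=X_k-\Gamma(t)$. For $k\in B$, define an auxiliary variable $\xi_k$ by $\xi_k(0)=0$ and the following equation with $h_k=0$:
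$$\dot\xi_k=DF(\Gamma)\xi_k+\kappa\sum_lC_{kl}(\xi_l-\xi_k)+h_k.\tag{15}$$
For $k\notin B$, Eq. (9) also has this form, with
$$h_k=F(X_k)-F(\Gamma)-DF(\Gamma)\xi_k+\kappa\sum_{l\in B}C_{kl}(X_l-\Gamma-\xi_l).$$
By Eq. (11), $|h|\le P(|\xi|^2+\rho^2)$ while $|\xi|\le1$.

As in the usual analysis of synchrony [21], the linear propagator factorizes. It equals $\Phi(t,t')\otimes E(t-t')$, where $E(t)=e^{\kappa t(C-I)}$ is a stochastic matrix. Its norm is thus at most $P$. As long as $|\xi|\le2P\rho$ and $t\le t_*+1$, variation of constants gives
$$\big|\xi(t)-[\Phi(t,0)\otimes E(t)]\xi(0)\big|\le15P^7\ell\rho^2=15\rho/P.\tag{16}$$
Hence $|\xi|<2P\rho$ on all of $[0,t_*+1]$.

Every input therefore stays within $2P\rho+\rho^2\le p^{-2}$ of $\Gamma$. Lemmas 2 and 3 give statement (a) for these $i_*$ beats. Lemma 4 and Eq. (14) give statement (b).

*Contraction.* Half the largest $\ell^1$-distance between rows is submultiplicative for stochastic matrices. The rows of $C^d$ thus differ by at most $4\cdot2^{-d/\ell}$. Average over the Poisson weights in the series for $E(t)$, and use $1-2^{-1/\ell}\ge1/(2\ell)$. The rows of $E(t_*)$ then differ by at most
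$$4e^{-\kappa t_*/(2\ell)}\le4e^{-P/2}.$$
All components of $E(t_*)\xi(0)$ consequently lie within $4e^{-P/2}\rho$ of a single vector $\zeta$ with $|\zeta|\le\rho$. By Eqs. (8) and (16), there is one number $\vartheta$ with $|\vartheta|\le P\rho$ such that
$$|\xi_k(t_*)-\vartheta\dot\Gamma(0)|\le\rho/4\quad\text{for all }k.$$

*Removal of the phase shift.* Equation (15) gives $|\dot\xi|\le3P^2\rho$. Expanding $\Gamma(-\vartheta)$ to first order, we obtain for $k\notin B$
$$|X_k(t_*-\vartheta)-\Gamma(0)|\le\rho/4+4P^3\rho^2<\rho .$$
Since $|\vartheta|\le1$, Eq. (14) places each node of $B$ in $\mathcal R_{(\lambda_k+i_*)\bmod m}$ at the same time. The state at $t_*-\vartheta$ is therefore prepared.

Set $t_i=iT$ for $i<i_*$ and $t_{i_*}=t_*-\vartheta$, and repeat the argument indefinitely. This proves the Theorem. ∎

### C. Impact of coupling range $R$

Fix $\varphi>0$ and consider rings with $R\ge\varphi N$. The Appendix shows that $\ell$ is bounded in terms of $\varphi$ alone, also when the connectivity has gaps. The left side of Eq. (11) is at most $|B|/(\varphi N)$.

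**Corollary 1.** *Fix $p$ and $g$ as in the Theorem. There is $\delta>0$, independent of $N$, such that every nonempty set of at most $\delta N$ nodes is the incoherent part of a permanent chimera. For each such set $B$ there are at least $m^{|B|-1}$ disjoint, open, forward-invariant sets of chimera states.*

*Proof.* Only the count remains. Take the forward orbit of the open set supplied by the Theorem for each labeling. For small $\nu$, the spike times determine the labels up to a common shift. Labelings that do not differ by a constant therefore give disjoint sets. ∎

Taking $B$ to be a union of $q$ arcs gives a $q$-chimera. Any prescribed multiplicities thus coexist at the same $R$, $p_1$ and $\sigma$ once $N$ is large. For $m\ge2$ the number of states is exponential in $N$.

## IV. Pinned and Traveling Chimeras for Hierarchical Connectivity

Take an initiation string of length $b$ whose $c_1$ symbols "1" occupy the positions $\mathcal S\subset\{0,\dots,b-1\}$. After $n$ iterations, $N=b^n$, and node $k$ receives input from $k+l$ whenever all base-$b$ digits of $l$ lie in $\mathcal S$. Each link has weight $c_1^{-n}$, and the fractal dimension is $d_f=\ln c_1/\ln b$. We assume that the string contains two adjacent symbols "1". This holds for both strings of Ref. [4], "001111" and "110111".

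For any circulant $C$ with eigenvalues $\hat C(h)$, the Cauchy–Schwarz inequality and Parseval's identity give [22]
$$\|\text{row of }C^d-\text{uniform distribution}\|_1^2\le\sum_{h\ne0}|\hat C(h)|^{2d}.\tag{17}$$
Hence $\ell\le d$ whenever the right side is at most $1/4$.

**Lemma 6.** *For a fixed string, $\ell=O(\ln(n+1))$. An arc of at most $\varphi N$ nodes, with $1/N\le\varphi\le1$, contributes at most $2c_1\varphi^{d_f}$ to any row sum of $C$.*

*Proof.* The eigenvalues are
$$\hat C(h)=\prod_{j=1}^n\psi(h/b^j),\qquad \psi(t)=\frac1{c_1}\sum_{e\in\mathcal S}\exp(2\pi\mathrm i\,et).$$
The two adjacent digits imply $|\psi|\le\gamma$ on $[b^{-2},1-b^{-2}]$, for some $\gamma<1$.

We count digit changes, an idea taken from Ref. [23]. Let $h_0,\dots,h_{n-1}$ be the digits of $h$, and put $h_{-1}=0$. If $h_{j-1}\ne h_{j-2}$, the fractional part of $h/b^j$ lies in the interval above. Exactly $\binom nv(b-1)^v$ values of $h$ have $v$ such changes. The right side of Eq. (17) is therefore at most
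$$\big(1+(b-1)\gamma^{2d}\big)^n-1,$$
which is below $1/4$ once $n(b-1)\gamma^{2d}\le1/5$.

For the second claim choose $j$ with $b^{-j-1}<\varphi\le b^{-j}$. Seen from any node, the arc meets at most two aligned blocks of $b^{n-j}$ offsets. Each block contains at most $c_1^{n-j}$ links, and $2c_1^{-j}\le2c_1\varphi^{d_f}$. ∎

**Corollary 2.** *Fix $q$, and fix $p$ and $g$ as in the Theorem. There is $c>0$ such that, for large $n$, the hierarchical network has permanent chimeras whose incoherent domains are any $q$ arcs of at most*
$$cN/(\ln\ln N)^{2/d_f}$$
*nodes each. Any subset of these arcs, including a nested one, may be used instead.*

These domains never move, even for the asymmetric strings of Ref. [4]. Hierarchical connectivity therefore does not force a chimera to travel.

Motion arises when the labels are arranged as a wave. Fix $J\ge2$, a window (13) with $m\ge2J$, and $\nu<1/[J(J+1)]$. Divide the ring into $qm$ sectors, numbered by $S(k)=\lfloor qmk/N\rfloor$. Let $B$ satisfy Eq. (11) and meet every sector. For large $N$, one short arc per sector will do in each of the three connectivities. Choose
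$$\lambda_k=-S(k)-\iota_k \pmod m,\qquad \iota_k\in\{0,\dots,J-1\}\text{ arbitrary}.$$
In beat $i$, the sectors with $(i-S)\bmod m\le2J-2$ form $q$ arcs, which we call *heads*.

**Corollary 3.** *For large $p$ and an open set of initial conditions, the following holds in every beat.*

*(a) Outside the heads, all spikes occur within time $D/J$ of the beginning or end of the beat.*

*(b) In the central sector of each head, the nodes of $B$ have the spatially disordered delays $D u_{J-1-\iota_k}$, up to an error $\nu D$. These delays range up to $D$.*

*The heads advance by one sector per beat. In the original time unit their speed is*
$$v_{\rm tr}=\frac{p_2N}{qmT}\big(1+O(p^{-2})\big)=\frac{p_2N}{qm\,I_1^r}\Big(\frac{p_2}{p_1}\Big)^{r-1}(1+o(1)).\tag{18}$$

*Proof.* The stage of node $k\in B$ is $(i-S(k)-\iota_k)\bmod m$. Outside the heads it is at least $J$, so Lemma 5 bounds the delay by $D[1/(J+1)+\nu]$. The additional spike precedes the end of the beat by at most $D(\beta+\nu)$, and
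$$\beta<\pi^2/(2m-1)^2\le1/(J+1).$$
Nodes outside $B$ spike within $H+2=o(D)$ of the end. This proves (a).

In a central sector the stage is $J-1-\iota_k$, which proves (b). The speed follows from the length of a beat and Lemma 3. ∎

Replacing $S$ by $-S$ reverses the motion. The same construction works on the symmetric nonlocal ring, so hierarchy is not necessary for motion either. By Eq. (13), $m\sim\pi/(2\sqrt\beta)$ for small $\beta$. The speed then grows in steps, asymptotically in proportion to $\sigma$.

These heads consist of displaced nodes on a coherent background, as in solitary-state chimeras [24]. They differ from the traveling states simulated in Ref. [4], in which every node takes part and the speed decreases with $\sigma$.

## V. Conclusions

We have proved that the LLC network supports permanent chimera states for nonlocal, fragmented and hierarchical connectivities. They arise from an explicit return map, which gives the spike times and the complete staircase (13) of frequency ratios at the coupling scale $\sigma\asymp p_1^{-(1+p_3/p_2)/2}$. The incoherent nodes are the faster ones, as observed in Ref. [4]. Their location, multiplicity and disorder can be prescribed, and pinned and traveling patterns coexist on the same network.

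Three questions remain open. We have shown that solutions stay in a chimera state, but not that they converge to a single periodic orbit. The incoherent fraction is limited by Eq. (11), whereas simulations show large incoherent domains at moderate $p_1$. Finally, a proof of traveling chimeras in which every node alternates between coherence and incoherence will require a different construction.

## Appendix: Mixing for connectivity matrices with gaps

Let every node receive equally weighted input from the same set $\mathcal O$ of offsets. Suppose that $\mathcal O$ contains a block of $R\ge\max(2,\varphi N)$ consecutive offsets. This covers the nonlocal ring and the symmetric and one-sided connectivities with gaps of Ref. [4].

For $h\ne0$ we may take $\theta=\pi h/N\in[\pi/N,\pi/2]$, by conjugation symmetry. The average of $e^{2\mathrm i\theta l}$ over the block has modulus $|\sin R\theta|/(R\sin\theta)$, which is at most $1/2$ if $\theta\ge\pi/R$.

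If $\theta<\pi/R$, pair terms whose indices differ by $\lfloor R/2\rfloor$. The pairs cover at least two thirds of the block. Each has modulus
$$2\cos(\lfloor R/2\rfloor\theta)\le2\cos(\pi\varphi/3).$$
In both cases the block average has modulus at most $1-c\varphi^2$, with an absolute constant $c>0$.

The block carries at least a fraction $\varphi$ of the weight, so $|\hat C(h)|\le1-c\varphi^3$. Parseval's identity gives $\sum_h|\hat C(h)|^2=N/|\mathcal O|\le1/\varphi$. The right side of Eq. (17) is therefore at most
$$\varphi^{-1}(1-c\varphi^3)^{2d-2}.$$
Thus $\ell$ is bounded independently of $N$ and of the sizes and positions of the gaps.
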